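\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\title{Short Proofs of Kim's Theorems on the Cross Number of Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathsf{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of both main theorems of B.~Kim's paper on cross numbers. The first says that the little cross number is additive on $C_{p^m}\oplus C_{p^n}\oplus G$ when $p$ is small compared with the primes dividing $|G|$. We prove it by a direct count, under a slightly weaker hypothesis and without the structure theory of dense sequences. The second gives the cross number and the form of the extremal sequences for $H\oplus C_{q^m}$, where $H$ is a $p$-group, and for $C_p\oplus C_q\oplus C_r$. We obtain both cases from one summation by parts. The only result quoted in the proofs is Geroldinger's formula for $p$-groups.
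\end{abstract}

\section{Introduction}

All groups are finite, abelian and written additively. A \emph{sequence} $S=g_1\cdots g_l$ over a group $G$ is a finite multiset of elements of $G$, written as a product. Its \emph{sum} and \emph{cross number} are
\[
\sigma(S)=\sum_{i=1}^l g_i,\qquad \kk(S)=\sum_{i=1}^l\frac1{\ord(g_i)}.
\]
Terms equal to $0$ are allowed and have order $1$. Deleting a subsequence $T$ from $S$ leaves $ST^{-1}$. Subsequences of $S$ are \emph{disjoint} if their product is a subsequence of $S$.

We call $S$ \emph{zero-sum} if $\sigma(S)=0$, and \emph{zero-sum free} if none of its nonempty subsequences is zero-sum. A nonempty zero-sum sequence is \emph{minimal} if all its proper subsequences are zero-sum free. The \emph{little cross number} $\kk(G)$ and the \emph{cross number} $\KK(G)$ are the maxima of $\kk(S)$ over the zero-sum free and the minimal zero-sum sequences over $G$, respectively.

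If $G=C_{n_1}\oplus\cdots\oplus C_{n_s}$ with each $n_i$ a prime power, put
\[
\kk^\star(G)=\sum_{i=1}^s\Big(1-\frac1{n_i}\Big),\qquad
\KK^\star(G)=\kk^\star(G)+\frac1{\exp(G)}.
\]
Taking $n_i-1$ copies of a generator of each $C_{n_i}$ shows that $\kk(G)\ge\kk^\star(G)$. Appending $-\sigma(S)$ to a zero-sum free sequence $S$ gives a minimal zero-sum sequence, so also $\KK(G)\ge\KK^\star(G)$. The following conjecture goes back to Krause and Zahlten \cite{KZ}.

\begin{conj}\label{conj:main}
Every finite abelian group $G$ satisfies $\KK(G)=\KK^\star(G)$, and hence $\kk(G)=\kk^\star(G)$.
\end{conj}

Our purpose is to simplify the proofs of the two theorems that Kim \cite{Kim} obtained towards this conjecture.

\section{Previous Results}

The following theorem is the one outside result we use. Kim's proofs use it as well.

\begin{thm}[Geroldinger \cite{G}]\label{thm:pgroup}
If $P$ is a $p$-group, then $\KK(P)=\KK^\star(P)$ and $\kk(P)=\kk^\star(P)$.
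\end{thm}

In $\KK^\star(P)$, a largest cyclic factor and the term $1/\exp(P)$ together contribute $1$, and every other factor contributes less than $1$. Thus $\KK(P)=1$ if $P$ is cyclic, and
\begin{equation}\label{eq:rank}
\kk(P)<\KK(P)<j\qquad\text{if $j\ge2$ and $P$ has rank at most $j$.}
\end{equation}

Geroldinger and Schneider \cite{GS2} proved Conjecture~\ref{conj:main} for several further families, among them $C_p^s\oplus C_{q^m}\oplus C_{r^n}$ with distinct primes $p,q,r$. Geroldinger and Grynkiewicz \cite{GG} studied the sequences attaining $\KK(G)$. X.~He \cite{H} showed that $\kk(C_{p^m}\oplus G)=\kk(C_{p^m})+\kk(G)$ under a smallness condition on $p$. Kim \cite{Kim} extended this to two cyclic $p$-factors, and solved the direct and inverse problems for $H\oplus C_{q^m}$ and $C_p\oplus C_q\oplus C_r$. See \cite{BS,Z} for recent accounts of the conjecture.

\section{Summary of Main Results}

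The first theorem contains \cite[Theorem 7]{Kim}, whose hypothesis is the stronger inequality $\sum_{d\mid\exp(G)}1/d<1+1/(2p+1)$.

\begin{thm}\label{thm:A}
Let $G$ be a group and $p$ a prime not dividing $\exp(G)$, with
\begin{equation}\label{eq:small}
\sum_{d\mid\exp(G)}\frac1d\le1+\frac1{2p}.
\end{equation}
Then, for all $m,n\ge0$,
\[
\kk(C_{p^m}\oplus C_{p^n}\oplus G)=\kk(C_{p^m})+\kk(C_{p^n})+\kk(G).
\]
In particular, the equality $\kk=\kk^\star$ passes from $G$ to $C_{p^m}\oplus C_{p^n}\oplus G$.
\end{thm}

Kim, following He, works with a \emph{dense} sequence, that is, a shortest zero-sum free sequence of maximal cross number. He bounds its number of terms of each order by amalgamation and replacement lemmas, using Girard's constants \cite{Gi} and the value of $\eta(C_p^2)$. The aim is to show that the terms in $P=C_{p^m}\oplus C_{p^n}$ have cross number exactly $\kk(P)$. Their subsums then cover $P$, and the other terms can be projected to $G$.

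We keep this last projection and dispense with everything before it. The terms in $P$ are allowed to fall short of $\kk(P)$ by any amount $\delta$. Their subsums still include every element of $P$ of order less than $1/\delta$, and this lets us project to $G$ while losing at most $\delta$. The proof is in Section~\ref{sec:A}.

The second theorem contains \cite[Theorem 8]{Kim}, which has $s=m=n=1$ in case (b).

\begin{thm}\label{thm:B}
Let $p,q,r$ be distinct primes and $s,m,n\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $G=H\oplus C_{q^m}$, where $H$ is a $p$-group, or
\item[(b)] $G=C_p^s\oplus C_{q^m}\oplus C_{r^n}$,
\end{enumerate}
and let $G_i$ be the primary components of $G$. Then the following hold.
\begin{enumerate}
\item $\KK(G)=\KK^\star(G)$, and every minimal zero-sum sequence of this cross number is $g\prod_iU_i$, with $g\in G$ and $U_i$ zero-sum free over $G_i$.
\item $\kk(G)=\kk^\star(G)$, and every zero-sum free sequence of this cross number is $\prod_iS_i$, with $S_i$ zero-sum free over $G_i$.
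\end{enumerate}
\end{thm}

Here we retain Kim's ideas of merging terms until a cyclic coordinate vanishes, of bounding the terms of order prime to $p$ separately, and of projecting in the case of equality. His proof takes four steps for each of the two families, with two inductive lemmas on sums of floors and a further computation with nested floors. In Section~\ref{sec:B}, one weighted inequality replaces all the floor estimates and covers both families. The statements on zero-sum free sequences are then deduced by appending a term.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We start with an observation used in \cite{H,Kim} in the case $\kk(S)=\kk(A)$.

\begin{lem}\label{lem:subsum}
Let $S$ be zero-sum free over a group $A$, and let $x\in A$ satisfy $1/\ord(x)>\kk(A)-\kk(S)$. Then $-x$ is the sum of a possibly empty subsequence of $S$.
\end{lem}

\begin{proof}
Since $\kk(Sx)>\kk(A)$, the sequence $Sx$ has a nonempty zero-sum subsequence. This subsequence must use the appended term.
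\end{proof}

The next lemma uses Olson's device \cite{O} of adding a counting coordinate. For related results on zero-sum subsequences of small cross number, see \cite{GS3}.

\begin{lem}\label{lem:blocks}
Let $P$ be a $p$-group of rank at most $2$, and let $t\in\{1,p,p^2,\dots\}$. Every sequence $T$ over $P$ has at least $\kk(T)-2/t$ disjoint nonempty subsequences $B$ with $t\sigma(B)=0$.
\end{lem}

\begin{proof}
First let $t=1$, and induct on the length of $T$. If $\kk(T)\le2$, there is nothing to prove. If $2<\kk(T)\le3$, one zero-sum subsequence suffices, and \eqref{eq:rank} provides it. Suppose $\kk(T)>3$ and put $e=\exp(P)$. Replace each term $h$ by the element
\[
\Big(h,\ \frac1{\ord(h)}+\mathbb Z\Big)\in P\oplus(e^{-1}\mathbb Z/\mathbb Z),
\]
which has the same order as $h$. The new group is a $p$-group of rank at most $3$. By \eqref{eq:rank}, the new sequence has a minimal zero-sum subsequence, whose cross number is less than $3$. The corresponding subsequence $B$ of $T$ is zero-sum, and the second coordinate shows that $\kk(B)$ is an integer. So $\kk(B)$ is $1$ or $2$. If it is $2$, then $B$ is not minimal over $P$, again by \eqref{eq:rank}. In either case $B$ is a product of $\kk(B)$ nonempty zero-sum sequences. Now apply the induction hypothesis to $TB^{-1}$.

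For general $t$, let each term $h$ with $th=0$ form a subsequence by itself. Such a term contributes at most $1$ to $\kk(T)$, so we may assume there are none. Multiplying every term by $t$ then multiplies the cross number by $t$. The case already proved gives $N\ge t\kk(T)-2$ subsequences of the required kind, and $N\ge N/t\ge\kk(T)-2/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $P=C_{p^m}\oplus C_{p^n}$, so that $\kk(P)=\kk(C_{p^m})+\kk(C_{p^n})$ by Theorem~\ref{thm:pgroup}. Concatenating zero-sum free sequences over $P$ and over $G$ gives $\kk(P\oplus G)\ge\kk(P)+\kk(G)$.

Conversely, let $S$ be zero-sum free over $P\oplus G$. For $d\mid\exp(G)$, let $S_d$ consist of the terms whose $G$-component has order $d$. Then $S_1$ is zero-sum free over $P$, so
\[
\delta=\kk(P)-\kk(S_1)\ge0.
\]
Let $t$ be a power of $p$ such that $t=1$ or $t\delta<1$, and write $P[t]=\{x\in P:tx=0\}$. Every element of $P[t]$ is the sum of a possibly empty subsequence of $S_1$. This is trivial if $t=1$, and follows from Lemma~\ref{lem:subsum} otherwise.

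For each $d>1$, the $P$-components of $S_d$ have cross number $d\,\kk(S_d)$, because $p\nmid d$. By Lemma~\ref{lem:blocks}, $S_d$ has at least $d\,\kk(S_d)-2/t$ disjoint nonempty subsequences with sums in $P[t]\oplus G$. Call them \emph{blocks}. The $G$-component of the sum of such a block has order dividing $d$.

The $G$-components of all the block sums, over all $d>1$, form a zero-sum free sequence. Otherwise a nonempty union of blocks would have its sum in $P[t]$, and terms of $S_1$ would complete it to a zero-sum subsequence of $S$. Hence, by \eqref{eq:small},
\[
\kk(G)\ \ge\sum_{1<d\,\mid\,\exp(G)}\frac1d\Big(d\,\kk(S_d)-\frac2t\Big)\ \ge\ \kk(S)-\kk(S_1)-\frac1{pt}.
\]
Equivalently,
\[
\kk(S)\le\kk(P)+\kk(G)+\frac1{pt}-\delta.
\]
If $\delta>0$, take the largest permitted $t$, which satisfies $pt\delta\ge1$. If $\delta=0$, let $t\to\infty$. In both cases $\kk(S)\le\kk(P)+\kk(G)$. The last assertion of the theorem follows because $\kk^\star$ is additive over direct sums.
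\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

For a real function $w$ on a group, write $w(S)$ for the sum of its values on the terms of $S$. The following lemma bounds the cost of removing a cyclic factor.

\begin{lem}\label{lem:remove}
Let $A$ be a group, $C$ a cyclic $q$-group for some prime $q$, and $w:A\to\mathbb R_{>0}$ a function with
\begin{equation}\label{eq:ultra}
w(a+b)\ge\min\{w(a),w(b)\}\qquad(a,b\in A).
\end{equation}
Extend $w$ to $A\oplus C$ by $w(a,c)=w(a)/\ord(c)$. For every minimal zero-sum sequence $U$ over $A\oplus C$ there is a minimal zero-sum sequence $V$ over $A$ with
\[
w(U)\le w(V)+\big(\max_A w-\min_A w\big)\,\kk(C).
\]
\end{lem}

\begin{proof}
List the terms $(a_1,c_1),\dots,(a_l,c_l)$ of $U$ so that $w_i=w(a_i)$ is nonincreasing. Add them, in this order, to an initially empty pool. Whenever some terms of the pool have $C$-components forming a minimal zero-sum sequence, remove one such collection and call it a \emph{block}. By induction, the $C$-components in the pool are zero-sum free after every step, since a block must contain the newest term. As $U$ is zero-sum, the pool ends empty. So the blocks partition $U$, and their sums form a minimal zero-sum sequence $V$ over $A$.

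Let $\rho_i$ be the cross number of the $C$-components in the pool after step $i$. Then $\rho_i\le\kk(C)$ and $\rho_0=\rho_l=0$. Put $\varepsilon_i=1$ if a block is removed at step $i$, and $\varepsilon_i=0$ otherwise. Since $\KK(C)=1$,
\[
\frac1{\ord(c_i)}\le\varepsilon_i+\rho_i-\rho_{i-1}.
\]
By \eqref{eq:ultra}, the sum of a block removed at step $i$ has weight at least $w_i$. Multiplying by $w_i$ and summing by parts therefore gives
\[
w(U)\le\sum_{i=1}^l\varepsilon_iw_i+\sum_{i=1}^{l-1}(w_i-w_{i+1})\rho_i
\le w(V)+(w_1-w_l)\,\kk(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a group of prime power order, both assertions follow from Theorem~\ref{thm:pgroup}, with $g$ any term of the sequence. So we may assume that the $p$-component $H$ of $G$ is nontrivial. Write
\[
G=H\oplus M,\qquad M=C_u\oplus C_v,\qquad u=q^m,\qquad e=\exp(H),
\]
where $v=1$ in case (a), while $v=r^n$ and $e=p$ in case (b). The argument below is applied first to (a) and then to (b). We may thus use both assertions for $M$, which is a $q$-group in case (a) and a group of type (a) in case (b).

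\medskip
\textit{Step 1: the value of $\KK(G)$.}
Let $U$ be a minimal zero-sum sequence over $G$, and let $U_M$ consist of its terms in $M$. If $U_M=U$, then $\kk(U)\le\KK^\star(M)\le\kk^\star(M)+\frac12<\KK^\star(G)$. Otherwise $U_M$ is zero-sum free, and
\begin{equation}\label{eq:UM}
\kk(U_M)\le\kk(M)=\kk^\star(M).
\end{equation}
Define $w(g)=1/\lcm(p,\ord(g))$ for $g\in G$. This is $1/\ord(g)$ outside $M$ and $1/(p\ord(g))$ on $M$, so
\[
\kk(U)=w(U)+\Big(1-\frac1p\Big)\kk(U_M).
\]

On $H\oplus C_v$, the values of $1/w$ are $p,p^2,\dots,e$ in case (a), and $p,pr,\dots,pr^n$ in case (b). They form a divisibility chain from $p$ to $ev$, so \eqref{eq:ultra} holds there. Apply Lemma~\ref{lem:remove} twice, removing first $C_u$ and then $C_v$. By coprimality, the extension in the lemma agrees with our $w$ both times. The first removal costs at most $(\frac1p-\frac1{ev})(1-\frac1u)$. The second costs nothing, because either $v=1$ or $w$ is constant on $H$. We are left with a minimal zero-sum sequence $W$ over $H$, and $w(W)\le\kk(W)\le\KK^\star(H)$. Hence
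\[
\kk(U)\le\KK^\star(H)+\Big(\frac1p-\frac1{ev}\Big)\Big(1-\frac1u\Big)+\Big(1-\frac1p\Big)\kk^\star(M).
\]
Since $\kk^\star(M)=(1-\frac1u)+(1-\frac1v)$, the right side equals
\[
\kk^\star(G)+\frac1e-\frac1{ev}\Big(1-\frac1u\Big)-\frac1p\Big(1-\frac1v\Big)=\kk^\star(G)+\frac1{euv},
\]
where we used that $v=1$ or $e=p$. Thus $\KK(G)=\KK^\star(G)$.

\medskip
\textit{Step 2: the extremal sequences.}
Suppose $\kk(U)=\KK^\star(G)$. By Step 1, the sequence $R=UU_M^{-1}$ is nonempty and equality holds in \eqref{eq:UM}. By Lemma~\ref{lem:subsum}, every element of $M$ is the sum of a possibly empty subsequence of $U_M$. As $U$ is minimal, no nonempty proper subsequence of $R$ has its sum in $M$. The projection $R'$ of $R$ to $H$ is therefore a minimal zero-sum sequence, and
\[
\kk(R')\le\kk^\star(H)+\frac1e,\qquad
\kk(R)=\KK^\star(G)-\kk^\star(M)>\kk^\star(H).
\]
Projecting a term outside $H$ at least halves its order, and so raises the cross number by at least $1/(2e)$. Hence $R$ has at most one term outside $H$, and $U=gU_HU_M$ with $g\in G$ and $U_H$ a sequence over $H$. Being a proper subsequence of $U$, the sequence $U_H$ is zero-sum free. By assertion 2 for $M$, the sequence $U_M$ is a product of zero-sum free sequences over the primary components of $M$. This proves assertion 1.

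\medskip
\textit{Step 3: zero-sum free sequences.}
Let $S$ be zero-sum free over $G$ and put $x=-\sigma(S)$. Then $Sx$ is a minimal zero-sum sequence, so
\[
\kk(S)+\frac1{\ord(x)}\le\kk^\star(G)+\frac1{\exp(G)}.
\]
Thus $\kk(S)\le\kk^\star(G)$. If equality holds, then $\kk(Sx)=\KK^\star(G)$ and $\ord(x)=\exp(G)$, which is not a prime power. So $x$ is the term $g$ of assertion 1, and $S=\prod_iU_i$. This proves assertion 2.
\end{proof}

\section{Concluding Remarks}

The rank of $P$ enters the proof of Theorem~\ref{thm:A} only through the constant $2$ in the case $t=1$ of Lemma~\ref{lem:blocks}. The amalgamation argument of \cite{H,Kim} supplies a constant for every rank, which gives the following extension.

\begin{cor}
Let $P$ be a $p$-group of rank $s\ge1$, and put $b=1+p+\dots+p^{s-1}$. If $p\nmid\exp(G)$ and $\sum_{d\mid\exp(G)}1/d\le1+1/(pb)$, then $\kk(P\oplus G)=\kk(P)+\kk(G)$.
\end{cor}

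\begin{proof}
It suffices to find at least $\kk(T)-b$ disjoint nonempty zero-sum subsequences in any sequence $T$ over $P$. The rest of Section~\ref{sec:A} then applies with $b$ in place of $2$.

For $j\ge1$, the elementary group $P[p^j]/P[p^{j-1}]$ has at most $b$ subgroups of order $p$. If more than $b(p-1)$ terms have order $p^j$, then $p$ of them have images in one such subgroup. Some nonempty subsequence of these $p$ terms has its sum in $P[p^{j-1}]$. Replacing it by its sum shortens the sequence without lowering the cross number. When no such replacement remains, the nonzero terms contribute at most $b(p-1)\sum_{j\ge1}p^{-j}=b$. So at least $\kk(T)-b$ terms are zero, and they are the sums of disjoint nonempty subsequences of $T$.
\end{proof}

The scope of Section~\ref{sec:B} is limited by condition \eqref{eq:ultra}. If $\exp(H)>p$ and $v>1$, the weight $1/\lcm(p,\ord(g))$ fails this condition on $H\oplus C_v$. The argument therefore does not cover $H\oplus C_{q^m}\oplus C_{r^n}$ for a general $p$-group $H$.

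\begin{thebibliography}{99}

\bibitem{BS} A.~Bashir and W.~A. Schmid, \emph{Sets of cross numbers of sequences over finite abelian groups}, arXiv:2403.07138.

\bibitem{G} A.~Geroldinger, \emph{The cross number of finite abelian groups}, J. Number Theory \textbf{48} (1994), 219--223.

\bibitem{GG} A.~Geroldinger and D.~J. Grynkiewicz, \emph{On the structure of minimal zero-sum sequences with maximal cross number}, in: Frontiers of Combinatorics and Number Theory, Nova Science, 2011, 111--128.

\bibitem{GS2} A.~Geroldinger and R.~Schneider, \emph{The cross number of finite abelian groups II}, European J. Combin. \textbf{15} (1994), 399--405.

\bibitem{GS3} A.~Geroldinger and R.~Schneider, \emph{The cross number of finite abelian groups III}, Discrete Math. \textbf{150} (1996), 123--130.

\bibitem{Gi} B.~Girard, \emph{A new upper bound for the cross number of finite Abelian groups}, Israel J. Math. \textbf{172} (2009), 253--278; arXiv:0712.0331.

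\bibitem{H} X.~He, \emph{Cross number invariants of finite abelian groups}, J. Number Theory \textbf{136} (2014), 100--117; arXiv:1308.3896.

\bibitem{Kim} B.~Kim, \emph{The cross number of minimal zero-sum sequences in finite abelian groups}, J. Number Theory \textbf{157} (2015), 99--122. Theorem numbers refer to arXiv:1410.6867.

\bibitem{KZ} U.~Krause and C.~Zahlten, \emph{Arithmetic in Krull monoids and the cross number of divisor class groups}, Mitt. Math. Ges. Hamburg \textbf{12} (1991), 681--696.

\bibitem{O} J.~E. Olson, \emph{A combinatorial problem on finite Abelian groups II}, J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{Z} Q.~Zhong, \emph{On the characterization problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
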